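# Arbitrarily Large Quantum Spin Lakes from Uniform Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atoms on the ruby lattice can be driven into finite "lakes" of $\mathbb Z_2$ spin liquid order. Simulations of 36 atoms have shown that counterdiabatic pulses speed up this process nearly tenfold. Here we prove a scaling law for the same model. At fixed laser power, spatially uniform pulses of total duration $T$ prepare lakes of linear size $T^{1/2-\eta}$ in the thermodynamic limit, for any $\eta>0$. On $N$ atoms, they prepare the resonating valence bond state with fidelity tending to one in time $N^{1+\eta}$. The construction rests on one commutator of the two laser quadratures, which supplies an exact parent Hamiltonian for a family of monomer-dimer states. We bound its gap uniformly in the volume and show that the family can be followed in a time barely longer than the inverse of this bound.

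**Introduction.** A detuning sweep of a ruby-lattice Rydberg array produces spin liquid correlations even when the final ground state is a valence bond solid [1–4]. The sweep must be slow enough to remove $e$ excitations and fast enough to leave $m$ excitations frozen. These two requirements limit the size of the ordered regions, known as quantum spin lakes [4].

Gjonbalaj, Sahay and Yelin [5] showed numerically that pulses modeled on counterdiabatic driving prepare such lakes almost an order of magnitude faster. They gave preliminary evidence that the gain survives in larger systems. Preparation protocols have since been optimized with neural quantum states [6] and, for a related dimer model, in experiment [7]. Earlier simulations of up to 48 atoms found that the best sweep time grows linearly with the atom number [3]. We know of no proof, however, that uniform pulses can make the lakes arbitrarily large. Rigorous results on many-body adiabatic and counterdiabatic evolution [8,9] do not settle this, since they need a gapped path of Hamiltonians and controls that realize it.

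In this work, we construct such a path from the controls of Ref. [5] and bound the time needed to follow it. We first identify the parent Hamiltonian, then bound its gap and the sweep time, and finally convert the sweep into pulses. The longer proofs are in the Supplemental Materials (SM). All results are analytic.

**Model and Main Result.** Atoms occupy the links of a kagome torus with $\ell\times\ell$ unit cells, where $\ell$ is even and $N=6\ell^2$. We call the $3\ell^2$ kagome vertices *sites*. In the PXP model, a basis state is a matching $\sigma$, that is, a set of dimers no two of which share a site. Uncovered sites are *monomers*. Let $\hat n$ count dimers and let $M=3\ell^2-2\hat n$ count monomers.

The operator $b_e^\dagger$ adds a dimer on link $e$ if both ends are uncovered, and gives zero otherwise. With $S=\sum_e b_e^\dagger$, the operators $PXP$ and $PYP$ of Ref. [5] are $X=S+S^\dagger$ and $Y=-i(S-S^\dagger)$. A *pulse* is evolution under
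$$
\tfrac{\Omega}{2}(X\cos\varphi+Y\sin\varphi)-\delta\,\hat n,\qquad |\Omega|,|\delta|\le1 .
$$

The target $|\mathrm{RVB}\rangle$ is the uniform superposition of all dimer coverings. We use the lake size defined in Ref. [5],
$$
L_{\rm lake}=\frac{2a}{\sqrt\epsilon},\qquad 
\epsilon=\frac1N\Big\langle\sum_v\frac{1+G_v}{2}+\sum_p\frac{1-W_p}{2}\Big\rangle .
$$
Here $a$ is the atom spacing, $(1+G_v)/2$ detects a monomer at site $v$, and $W_p$ is the Wilson loop around hexagon $p$. Thus $\epsilon$ counts both $e$ and $m$ excitations.

**Theorem 1.** *Fix $\eta>0$. For every sufficiently large $Z$, there is a pulse sequence of total duration $T\le Z^{1+\eta}$ with the following property. On every torus with $N\ge Z/\ln Z$, it takes the empty state to a state $\Psi$ satisfying*
$$
\epsilon\le 4/Z,\qquad |\langle \mathrm{RVB}|\Psi\rangle|^2\ge 1-N/Z .
$$

The first bound gives $L_{\rm lake}\ge a\sqrt Z\ge aT^{1/2-\eta}$, however large the array. Choosing $Z=N\ln N$ in the second gives fidelity at least $1-1/\ln N$ in time at most $N^{1+2\eta}$.

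**A Parent Hamiltonian from the Drive.** For $z>0$, let $\pi_z(\sigma)\propto z^{2|\sigma|}$ be the monomer-dimer distribution and let $\psi_z=\sum_\sigma\sqrt{\pi_z(\sigma)}\,|\sigma\rangle$. These states interpolate between the empty state and $|\mathrm{RVB}\rangle$.

Consider the Markov process on matchings with three kinds of moves:

- add a dimer, at rate $3z^2/(1+z^2)$;
- delete a dimer, at rate $3/(1+z^2)$;
- hop a dimer to an adjacent link whose other end is a monomer, at rate $z^2/(1+z^2)$.

It is irreducible and reversible for $\pi_z$, and it is a version of the Jerrum–Sinclair chain [10]. Denote its rates by $c(\sigma,\sigma')$, and write $\nabla f=f(\sigma')-f(\sigma)$ and $\mathcal Lf=-\sum_{\sigma'}c\,\nabla f$.

**Lemma 1.** *Let $\mathcal K=\frac i2[X,Y]$ and*
$$
H_z=\frac{z^2(\mathcal K-7\hat n+12\ell^2)-3zX+3\hat n}{1+z^2}. \tag{1}
$$
*Then $H_z(f\psi_z)=(\mathcal Lf)\psi_z$ for every function $f$ of the matching. In particular, $\psi_z$ is the unique ground state of $H_z$, and $H_z$ has the same gap as $\mathcal L$.*

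*Proof.* Let $F$ count links with two monomer ends. Let $J=\sum b_e^\dagger b_{e'}$, summed over ordered pairs of adjacent links. In $\mathcal K=[S^\dagger,S]$, terms from distinct nonadjacent links cancel, and $b_{e'}b_e^\dagger=0$ for adjacent links. Hence $\mathcal K=F-\hat n-J$.

Hops correspond to links with exactly one monomer end. Every site has degree four, so there are $4M-2F$ of them. After conjugation by $\sqrt{\pi_z}$, the operator $(1+z^2)\mathcal L$ therefore becomes
$$
z^2(4M-2F-J)+3z^2F+3\hat n-3zX .
$$
Substituting $M=3\ell^2-2\hat n$ gives Eq. (1). ∎

The correspondence between Markov generators and parent Hamiltonians is standard [11] and has been proposed for Rydberg state preparation [12]. Hopping terms of this kind also arise in Floquet engineering [7,13] and in perturbation theory at large detuning [14]. What matters here is that the fixed degree makes Eq. (1) exact, with no further interaction needed.

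**Sweeping the Parent Hamiltonian.** Put $\rho=1/(1+z)$. Throughout, $c$ and $C$ denote positive constants independent of $z$, $Z$ and $\ell$; the letter $c$ inside a sum over moves is the rate.

**Theorem 2.** *For all $z>0$ and all even $\ell$ above a fixed constant, the gap of $H_z$ is at least*
$$
c\,\rho\min\{1,N\rho\}/\ln(2+z).
$$

For large arrays this is of order $1/(z\ln z)$. The general bound for the Jerrum–Sinclair chain in Ref. [15] gives order $1/(z^6\ln^2z)$ in our normalization. SM B obtains the stronger bound from the $\mathbb Z_2$ structure of kagome dimers [16].

Fix a smooth increasing function $\vartheta$ with $\vartheta(0)=0$ and $\vartheta(1)=1$, all of whose derivatives vanish at both ends. Sweep according to
$$
z(s)=Z^{-6+7\vartheta(s)},\qquad s=t/T_0\in[0,1]. \tag{2}
$$

**Theorem 3.** *Fix $0<\eta\le1/2$ and set $T_0=Z^{1+\eta}$. Suppose $N\ge Z/\ln Z$ and $\ell\le Z^3$. For large $Z$, evolution under $H_{z(t/T_0)}$ takes the empty state to $\psi_Z$, up to a phase and a norm error $CZ^{-3}$.*

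The time $T_0$ exceeds our bound on the inverse gap only by an arbitrarily small power. As in Ref. [8], we construct a dressed state to high order in $1/T_0$. The additional point, proved in SM C, is that the dressing extends only over the diffusive length $\sqrt Z$. This is much shorter than the light-cone length $Z$.

**Pulse Protocol.** It remains to realize the commutator in Eq. (1) without losing this scaling.

**Lemma 2.** *For each integer $p\ge2$ there is a constant $C_p$ with the following property. Over any interval of length $\tau\le1$, evolution under $H_{z(t)}$ can be reproduced by at most $C_p$ pulses of total duration $C_p\sqrt\tau$. Up to a phase, the error in operator norm is at most $C_pN\tau^{(p+1)/2}$. The pulses do not depend on $\ell$.*

Each pulse is either resonant with phase a multiple of $\pi/2$, as in Ref. [5], or a pure detuning pulse. Their durations solve algebraic equations whose size depends only on $p$ (SM D). No many-body optimization is required.

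**Semi-Classical Picture and Limitations.** The exponent has a simple heuristic explanation. Monomers have density about $1/z$ and move diffusively, so they need a time about $z\ln z$ to meet and annihilate. In the same time they wind around nearby hexagons, which gives the $m$ excitations a comparable energy. Both kinds of excitation are then controlled by a single scale, and the sweep can be slowed indefinitely. For comparison, the Kibble–Zurek estimate for a linear ramp through a three-dimensional Ising critical point is $L_{\rm lake}\sim T^{0.39}$, even if $m$ excitations never appear.

We do not claim that the exponent $1/2$ is optimal. Locality bounds [17] leave room for nearly linear growth. Our constants depend on $\eta$ and are not optimized, so we claim no advantage over Ref. [5] at 36 atoms. The proof concerns the ideal PXP model, without van der Waals tails or decoherence.

## End Matter

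### Proof of Theorem 1

We may assume $\eta\le1/2$. First let $\ell\le Z^3$. Divide the sweep (2) into steps of length about $\tau=Z^{-\eta}$ and apply Lemma 2 to each. The total duration is $O(Z^{1+3\eta/2})$. The total error is $O(T_0N\tau^{(p-1)/2})$, which is $O(Z^{-3})$ for large enough fixed $p$. By Theorem 3, $\Psi$ equals $\psi_Z$ up to a phase and an error $O(Z^{-3})$.

Lemma 3 below gives $|\langle\mathrm{RVB}|\psi_Z\rangle|^2\ge1-N/(2Z)$, which implies the fidelity bound. It also shows that each site is a monomer with probability $q\le3/Z$.

In each of the six triangles around hexagon $p$, the operator $W_p$ toggles the coverage of the two corners on $p$. It permutes the matchings with no monomer on $p$ and preserves their weights. It maps all other matchings out of the blockade subspace. Hence $\langle W_p\rangle\ge1-6q$ in $\psi_Z$.

Each cell has three sites, one hexagon and six atoms. Thus $\epsilon\le(3q+3q)/6\le3/Z$ in $\psi_Z$, and $\epsilon\le4/Z$ in $\Psi$.

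Now let $\ell>Z^3$, where the fidelity bound is trivial. The pulses are bounded finite-range Hamiltonians on a tensor product of four-state triangles, and they act for a time at most $Z^2$. By the Lieb–Robinson bound [18], $\langle G_v\rangle$ and $\langle W_p\rangle$ differ from their values on a torus of side about $Z^3$ by less than any inverse power of $Z$. The bound on $\epsilon$ follows. Replacing $\eta$ by $\eta/2$ completes the proof. ∎

## Supplemental Materials A: Static Estimates

Put $\mu=1/z$, so that $\pi=\pi_z\propto\mu^M$. We regard the kagome triangles as the nodes of a honeycomb graph whose edges are the sites [16]. The state of a triangle is the set of corners it covers, which can be any even subset. Cell $(i,j)$ contains two triangles and shares sites only with the cells $(i\pm1,j)$ and $(i,j\pm1)$.

A *box* is a rectangle of cells with aspect ratio at most six. A *frame* is a square box with the concentric square of one third its side removed. For a region $R$, a boundary condition $b$ specifies which boundary sites are covered from outside. The other boundary sites are *open*, and $o(b)$ is their number.

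Let $Q_R(b)$ be the sum of $\mu^M$ over compatible states of $R$, counting monomers on internal and boundary sites. Enforce the parity of each triangle $t$ by averaging over a sign $\xi_t$. If $R$ has $|R|$ triangles, then
$$
Q_R(b)=2^{-|R|}\sum_{\xi}\prod_{\text{internal }tt'}(\mu+\xi_t+\xi_{t'})\prod_{\text{open at }t}(\mu+\xi_t). \tag{A1}
$$
Relative to the term $\xi\equiv1$, a term with $k$ internal sites joining opposite signs has modulus at most $(\mu/2)^k$.

**Lemma 3.** *On the torus, $|\langle\mathrm{RVB}|\psi_z\rangle|^2\ge e^{-N/(2z)}$, and each site is a monomer with probability at most $3/z$. The number $M_V$ of monomers in any set $V$ of sites satisfies $\pi(2^{M_V})\le e^{6\rho|V|}$.*

*Proof.* Let $E=3\ell^2$, which is even, and write $Q(\mu)$ for the torus partition function. At $\mu=0$, only the two constant sign patterns contribute to Eq. (A1), and they contribute equally. Each cut of the honeycomb graph arises from two sign patterns. Bounding the sum over cuts by the sum over all sets of sites gives
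$$
Q(\mu)/Q(0)\le(1+\mu/2)^{2E}\le e^{\mu E}.
$$
The squared overlap is $Q(0)/Q(\mu)$, which proves the first claim. Jensen's inequality gives $2^{\pi(M)}\le Q(2\mu)/Q(\mu)\le e^{2\mu E}$. All sites are equivalent, so the second claim follows.

The Heilmann–Lieb theorem [19] states that a monomer-dimer partition function is nonzero when all monomer weights have positive real part. Hence the zeros $\zeta_j$ of the polynomial $\pi(\zeta^{M_V})$ satisfy $\operatorname{Re}\zeta_j\le0$. For such zeros,
$$
\Big|\frac{2-\zeta_j}{1-\zeta_j}\Big|^2\le1+3\operatorname{Re}\frac1{1-\zeta_j},
\qquad \sum_j\frac1{1-\zeta_j}=\pi(M_V).
$$
Thus $\pi(2^{M_V})\le e^{3\pi(M_V)/2}$. Finally, $\min\{1,3/z\}\le4\rho$. ∎

**Lemma 4.** *Let $R$ be a box or frame with side $r$ above a fixed constant. If $\mu$ and $\mu^2r+\mu^3r^2$ are sufficiently small, then uniformly in $b$,*
$$
Q_R(b)=C_R(1+\mu)^{o(b)}\big[1+O(e^{-c\mu r^2}+\mu+\mu^2r+\mu^3r^2)\big],
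$$
*where $C_R$ does not depend on $b$.*

*Proof.* The prefactor is the term $\xi\equiv1$ in Eq. (A1). Each internal site suppresses the term $\xi\equiv-1$ by a factor $(2-\mu)/(2+\mu)\le e^{-\mu}$.

Every other term defines a nonempty cut, which is a disjoint union of minimal cuts. Minimal cuts are simple cycles in the planar dual graph. There are $O(1)$ of size one, at the corners, and $O(r)$ of size two, along the boundary. There are at most $C^kr^2$ of size $k$. The last count includes cycles through both large faces of a frame, since these consist of two paths with $O(r)$ starting points each. The nonconstant terms therefore contribute at most $2\{\exp[C(\mu+\mu^2r+\mu^3r^2)]-1\}$. ∎

**Lemma 5.** *Fix $0<\kappa\le1/20$ and let $z\le Z$. Let $D$ be a square box with side between $Z^{1/2+\kappa}$ and $Z^{3/5}$. Suppose the concentric box $D^+$ of three times the side fits in the torus. For every event $\mathcal A$ in $D$, every state $\omega$ outside $D^+$, and every fixed $p$,*
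$$
\pi(\mathcal A\mid\omega)\le2\pi(\mathcal A)+O(Z^{-p}).
$$

*Proof.* Suppose $z\ge Z^{0.45}$. The relative error in Lemma 4 then tends to zero for the frame $D^+\setminus D$. The factor $(1+\mu)^{o(b)}$ splits into inner and outer parts. Hence the conditional laws on $D$ for any two choices of $\omega$ have ratio $1+o(1)$.

For $z<Z^{0.45}$, we use the correlation decay argument of Ref. [20]. In any subgraph $\mathsf G$ of the kagome lattice, monomer probabilities obey
$$
q_{\mathsf G}(v)=\Big(1+z^2\sum_{w\sim v}q_{\mathsf G-v}(w)\Big)^{-1}.
$$
Let $y$ denote the sum. By Cauchy–Schwarz, two steps of this recursion contract errors in $\ln q$ by a factor at most
$$
\frac{z^2y}{1+z^2y}\Big(1-\frac y4\Big)\le1-\frac\rho4 .
$$
The inequality follows by treating $y\ge\rho$ and $y<\rho$ separately. Changing the graph at distance $r$ therefore changes $q$ by at most $C\ln(2+z)e^{-c\rho r}$.

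The probability of a dimer on $vw$ is $z^2q_{\mathsf G}(v)q_{\mathsf G-v}(w)$. Revealing the links of $D$ one at a time bounds the total variation distance between two conditional laws by $Z^Ce^{-cZ^{0.05}}$. In both cases, averaging over the second boundary condition proves the claim. ∎

## Supplemental Materials B: The Spectral Gap

### Bounded $z$

For $z\le1/3$, additions and deletions alone form a heat-bath dynamics of rate 3 per link. In the standard coupling, a disagreement heals at rate 3 and spreads at total rate at most $18z^2/(1+z^2)\le1.8$. The gap is therefore at least $1.2$.

For $1/3\le z\le z_0$, with $z_0$ fixed, we use Ref. [15]. On a graph with $m$ links and maximum degree $\Delta$, the discrete-time Jerrum–Sinclair chain with dimer weight $\lambda$ has gap at least $c/[\bar\lambda^3\ln^2(1+\bar\lambda)\Delta m]$, where $\bar\lambda=\max\{1,\lambda\}$. At $\lambda=z^2$, its transition probabilities times $m$ are within constant factors of our rates. Our gap is thus bounded below by a constant. We now assume that $z$ is large.

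### A single box

Let $B$ be a large box with any boundary condition, or the whole torus, and let $n$ be its number of sites. For each unordered pair of matchings related by a move inside $B$, form $\mu^k|\nabla f|^2$, where $k$ is the larger monomer number. Let $\mathcal E_k$ be the sum of these terms at fixed $k$, and let $\mathcal E=\sum_k\mathcal E_k$. After division by $Q_B$, this is at most twice the Dirichlet form of the moves inside $B$.

**Lemma 6.** *For every $f$ there is a constant $f_0$ such that*
$$
\sum_\sigma\mu^M|f-f_0|^2\le Ce^{(n\mu)^2}\Big(n+\frac1{n\mu^2}\Big)(\ln n)\,\mathcal E .
$$

We use the standard $O(\ln n)$ bound on effective resistance in a two-dimensional box or torus [21]. For any function $\phi$ on the sites of $B$, it gives
$$
|\phi(v)-\phi(v')|^2\le C\ln n\sum_{\text{links }ww'}|\phi(w)-\phi(w')|^2. \tag{B1}
$$

*Step 1: a mobile defect.* For a set $A$ of sites and $v\notin A$, let $\mathcal S(A,v)$ consist of the triangle states in which $A$ is uncovered, $v$ is covered zero or two times, and every other site is covered once. If $v$ is covered twice, define $f$ by first deleting one of its two dimers, chosen inside $B$ by a fixed rule. The two possible deletions give matchings that differ by a hop.

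If $v$ and $v'$ lie in a common triangle of $B$, we may *toggle* the coverage of these two corners by that triangle. For $v'\notin A$, this is a bijection $\mathcal S(A,v)\to\mathcal S(A,v')$. For $v'\in A$, it is an injection into the matchings with monomer set $A\setminus\{v'\}$. Let $\mathcal D_A$ be the sum of squared changes of $f$ over all these toggles. We claim that
$$
\sum_{|A|=k-1}\mu^k\mathcal D_A\le C\mathcal E_k. \tag{B2}
$$

To see this, call the third corner $w$. The state of the triangle changes in one of three ways.

1. $\emptyset\to vv'$, or its mirror image $vv'\to\emptyset$. If $v'\in A$, this is an addition. Otherwise, deleting $vv'$ turns one state into the other.
2. $v'w\to vw$. This is a hop.
3. $vw\to v'w$. Here $v$ starts doubly covered. If $v'\notin A$, deleting this triangle's dimer gives the same matching before and after. If $v'\in A$, the final state follows from that matching by an addition.

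Allowing for the deletion rule, each toggle is realized by at most two nearby moves of weight $\mu^k$. Given a move, the set $A$ and the toggle are determined by a bounded amount of local data. This proves Eq. (B2).

*Step 2: removing pairs.* Let $V_k=\mu^k\sum_{M(\sigma)=k}|f-f_0|^2$, for now with arbitrary $f_0$. Fix $A$ with $|A|=k-1\ge1$. Let $\phi(v)$ be the $\ell^2$ norm of $f-f_0$ on $\mathcal S(A,v)$. Let $m_A$ be the largest, over $y\in A$, of its $\ell^2$ norms on the matchings with monomer set $A\setminus\{y\}$.

Consider the function equal to $(\phi-m_A)_+$ off $A$ and zero on $A$. By the triangle inequality, its squared gradients sum to at most $\mathcal D_A$. Equation (B1) gives
$$
\phi(v)^2\le2m_A^2+C(\ln n)\mathcal D_A .
$$
Sum over $v$ and $A$. Each matching with $k$ monomers appears $k$ times on the left, so
$$
kV_k\le2(n\mu)^2V_{k-2}+Cn(\ln n)\mathcal E_k .
$$
The boundary condition fixes the parity $k_0\in\{0,1\}$ of $M$. Iterating gives
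$$
\sum_kV_k\le e^{(n\mu)^2}\big[V_{k_0}+Cn(\ln n)\mathcal E\big]. \tag{B3}
$$

*Step 3: the lowest level.* If $k_0=1$, take $A=\emptyset$. If $k_0=0$, take $A=\{y\}$ with $y$ away from the boundary, and split $y$ into two sites, one for each of its triangles. To each copy assign the monomer-free matchings in which that triangle covers $y$. Equation (B1) still holds after this local change.

Every site $v$ now carries a set of states $\mathcal S(v)$, and all toggles are bijections. Each $\mathcal S(v)$ is the solution set of linear equations over $\mathbb Z_2$. Its translation group is the cycle space $\mathcal C$ of the honeycomb graph of $B$ with $A$ removed. Toggles commute with $\mathcal C$. Decomposing $f=\sum_\chi f_\chi$ into characters of $\mathcal C$ therefore splits both the norms and $\mathcal D_A$ orthogonally.

For the trivial character, $f_\chi$ is a function of $v$ alone. Choose $f_0$ to be one of its values and apply Eq. (B1).

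For a nontrivial character, let $\phi_\chi(v)$ be the norm of $f_\chi$ on $\mathcal S(v)$. Suppose $\chi=-1$ on a cycle of length $h$. Toggling around that cycle reverses the sign of $f_\chi$. At any site $v_0$ on it, $4\phi_\chi(v_0)^2$ is thus at most $h$ times the cycle's contribution to $\mathcal D_A(f_\chi)$.

In a box, $\mathcal C$ is generated by faces of length at most ten, so some face has $\chi=-1$. On the torus, $\chi$ may instead be trivial on all faces. It then equals $-1$ on at least $\ell-1$ disjoint parallel winding cycles of length $2\ell$, and we choose the one with the smallest contribution. In either case, $\phi_\chi(v_0)^2\le C\mathcal D_A(f_\chi)$.

Apply Eq. (B1) to $\phi_\chi$ and sum over characters. For every $v$, we obtain
$$
\sum_{\mathcal S(v)}|f-f_0|^2\le C(\ln n)\mathcal D_A .
$$
If $k_0=1$, summing over $v$ and using Eq. (B2) gives $V_1\le Cn(\ln n)\mathcal E_1$. If $k_0=0$, the two copies of $y$ give $V_0\le C(\ln n)\mathcal D_{\{y\}}$. There are at least $n/2$ choices of $y$, so by Eq. (B2) one of them has $\mathcal D_{\{y\}}\le C\mathcal E_2/(n\mu^2)$. With Eq. (B3), this proves Lemma 6. ∎

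### Joining the boxes

Let $m=\lceil\sqrt{\Theta z}\rceil$, where $\Theta$ is a large constant. If $\ell<16m$, Lemma 6 applied to the whole torus proves Theorem 2.

Otherwise, divide each coordinate circle into an even number, at least sixteen, of intervals $I_i$ with lengths in $[m,2m]$. Take as boxes all products of sets of the form $I_{2i-1}\cup I_{2i}\cup I_{2i+1}$. Let $\mathbb E_B$ be conditional expectation given the outside of $B$, and let $\Pi_B=1-\mathbb E_B$. Each box overlaps eight others, and $\Pi_B$ commutes with the projectors of all remaining boxes.

For overlapping boxes, $B\setminus B'$ and $B'\setminus B$ share no site. Given the outside of $B\cup B'$, their states are coupled only through $Q_{B\cap B'}$. By Lemma 4, their joint law is a product law times $1+O(e^{-c\Theta}+\mu)$, once $z$ is large in terms of $\Theta$. Choose first $\Theta$ and then $z_0$ large. For $z\ge z_0$,
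$$
\|\mathbb E_B\mathbb E_{B'}-\mathbb E_{B\cup B'}\|\le1/16 .
$$
The two-projection inequality [22, Lemma 6.3] converts this into
$$
\Pi_B\Pi_{B'}+\Pi_{B'}\Pi_B\ge-\tfrac1{16}(\Pi_B+\Pi_{B'}).
$$
Hence $(\sum_B\Pi_B)^2\ge\frac12\sum_B\Pi_B$. Every move lies in at least one box and at most four, so the kernel of $\sum_B\Pi_B$ consists of constants. Lemma 6 now yields
$$
\operatorname{Var}_\pi f\le2\sum_B\langle f,\Pi_Bf\rangle\le Cz\ln z\,\langle f,\mathcal Lf\rangle .
$$
This proves Theorem 2. ∎

## Supplemental Materials C: Following the Path

### Notation

All estimates are uniform in $s$, in position, and in the torus sizes allowed by Theorem 3. Norms and means refer to $\pi=\pi_{z(s)}$. Put
$$
\theta=\ln z,\qquad \gamma=c\rho/\ln^2Z,\qquad \Lambda=Z\rho\ge\tfrac12,\qquad R=\sqrt Z .
$$
By Theorem 2, $\gamma$ is a lower bound on the gap.

A function is *polynomially bounded* if its supremum is at most $Z^C$. Such a function $f$ is *negligible* if $\|f\|_2=O(Z^{-p})$ for every $p$. Following Ref. [23], we write $f\prec a$ if $f$ is polynomially bounded and
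$$
\pi(|f|>Z^\kappa a)=O(Z^{-p})\quad\text{for all }\kappa,p>0 .
$$
For $a\ge Z^{-C}$, this is equivalent to $\|f\|_p=O(Z^\kappa a)$ for all finite $p$ and all $\kappa>0$.

A move changes $\pi$ by at most a polynomial factor, and there are polynomially many moves. Negligibility and $\prec$ therefore survive taking the maximum of $|f|$ over matchings one move away. Lemma 3 gives $M_V\prec1+\rho|V|$.

Divide the torus into patches $x$ with sides between $R/2$ and $2R$, using a single patch if $\ell<R$. The monomer number in a patch satisfies $M_x\prec\Lambda$. Let $P_r$ be conditional expectation given the cells within sup-distance $r$ of the center of $x$. A polynomially bounded function $f$ is *localized at $x$* if $(1-P_{Z^\kappa R})f$ is negligible for every $\kappa>0$.

The operator $\mathcal G=(\gamma+\mathcal L)^{-1}$ preserves positivity and has norm at most $1/\gamma$ on every $L^p$. On mean-zero functions, $\|\mathcal L^{-1}\|_{p\to p}\le C_p/\gamma$ for $2\le p<\infty$. This follows by interpolating $e^{-t\mathcal L}(1-\pi)$ between $L^2$ and $L^\infty$. Also, $\mathcal L^{-1}$ preserves polynomial boundedness, because
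$$
\|e^{-t\mathcal L}(1-\pi)\|_{\infty\to\infty}\le\min\{2,\;e^{-\gamma t}\pi_{\min}^{-1/2}\},\qquad \ln(1/\pi_{\min})\le CN\ln Z .
$$

Finally, set $\Gamma(u)=\sum_{\sigma'}c|\nabla u|^2$. We call a function $g$ localized at $x$ a *source of size $a$* if $\mathcal G|g|\prec a$. We call a function $u$ localized at $x$ a *response of size $a$* if $u\prec a$ and $\mathcal G\Gamma(u)\prec a^2$. All sizes below are bounded away from zero.

### Inverting the generator

**Lemma 7.** *If $g$ is a source of size $a$ at $x$, then $u=\mathcal L^{-1}(g-\pi(g))$ is a response of size $a$ at $x$.*

*Proof.* Since $\pi(|g|)=\gamma\pi(\mathcal G|g|)\prec\gamma a$, we may subtract the mean and assume $\pi(g)=0$. The identity $u=(1+\gamma\mathcal L^{-1})\mathcal Gg$ and the $L^p$ bounds give $u\prec a$. Next, $\Gamma(u)=2\operatorname{Re}(\bar ug)-\mathcal L|u|^2$ and $\mathcal G\mathcal L=1-\gamma\mathcal G$. Therefore
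$$
\mathcal G\Gamma(u)\le2\mathcal G(|u||g|)+\gamma\mathcal G|u|^2\prec a^2 .
$$

For localization, we use a cutoff built from conditional expectations, an idea also used for diffusive particle systems [24]. Write $\mathcal L=\sum_\alpha h_\alpha$, with one positive self-adjoint term for each local move together with its reverse. Each $h_\alpha$ involves only cells within distance two of a reference cell, whose distance from the center of $x$ we call $r_\alpha$.

The term $h_\alpha$ commutes with $P_r$ whenever $|r-r_\alpha|>2$. Indeed, it preserves the range of $P_r$ for larger $r$ and annihilates that range for smaller $r$.

Fix a small $\kappa>0$. Let $d=\lceil Z^\kappa R\rceil$ and $d\le r_0\le Cd$, and define
$$
W=1-\frac1d\sum_{r=r_0+1}^{r_0+d}P_r .
$$
Then $Wu$ has mean zero, $W^2\ge1-P_{r_0+d}$, and $Wg$ is negligible. The gap gives
$$
\gamma\|Wu\|_2^2\le\langle Wu,\mathcal LWu\rangle
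=\operatorname{Re}\langle Wu,Wg\rangle-\tfrac12\langle u,[W,[W,\mathcal L]]u\rangle .
$$

Let $\Delta_j=P_j-P_{j-1}$. Only the $P_r$ with $|r-r_\alpha|\le2$ contribute to $[W,[W,h_\alpha]]$. Subtracting $P_{r_\alpha-3}$ from them does not change the commutators. By Cauchy–Schwarz for $h_\alpha$, the contribution of $\alpha$ is therefore at most
$$
Cd^{-2}\sum_{|j-r_\alpha|\le2}\langle\Delta_ju,h_\alpha\Delta_ju\rangle .
$$
Let $q_j(\sigma)$ be the total rate of moves with $|r_\alpha-j|\le2$. Reversibility bounds the sum over $\alpha$ by
$$
Cd^{-2}\sum_{j=r_0-3}^{r_0+d+4}\pi\big(q_j|\Delta_ju|^2\big).
$$

Additions and hops require a nearby monomer, and deletions have rate $O(\rho)$. Hence $q_j\prec1+\rho j$. Moreover,
$$
\frac{1+\rho j}{\gamma d^2}\le CZ^{-2\kappa}\ln^2Z .
$$
The $\Delta_j$ are mutually orthogonal projections, so for large $Z$ and every $p$,
$$
\|(1-P_{r_0+d})u\|_2^2\le Z^{-\kappa}\|(1-P_{r_0-4})u\|_2^2+O(Z^{-p}).
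$$
Any fixed number of iterations stays within radius $Z^{2\kappa}R$. Since that number and $\kappa$ are arbitrary, $u$ is localized. ∎

### The dressed state

We seek a solution of the form $e^u\psi_z$, with $u=\sum_xu_x$. Use Lemma 1 and $\partial_\theta\psi_z=(\hat n-\langle\hat n\rangle)\psi_z$. With $\Phi(y)=(e^y-1)/y$, they give
$$
(i\partial_t-H_z)e^u\psi_z=\Big(\sum_x\mathcal R_x+\text{const}\Big)e^u\psi_z,
$$
$$
\mathcal R_x=\frac i{T_0}\Big(\partial_su_x-\frac{\theta'}2M_x\Big)+\sum_{\sigma'}c\,\nabla u_x\,\Phi(\nabla u). \tag{C1}
$$
Here "const" means independent of $\sigma$. Such terms affect only the norm and phase.

Expand $u_x=\sum_kT_0^{-k}u_{k,x}$ and write $u_k=\sum_xu_{k,x}$. We define $u_{k,x}$ recursively by $\pi(u_{k,x})=0$ and
$$
\begin{aligned}
\mathcal Lu_{1,x}&=-\tfrac i2\theta'M_x+\text{const},\\
\mathcal Lu_{k,x}&=i\partial_su_{k-1,x}+\sum_{j\ge1}\frac1{(j+1)!}\sum_{k_0+\dots+k_j=k}\;\sum_{\sigma'}c\,\nabla u_{k_0,x}\prod_{l=1}^j\nabla u_{k_l}+\text{const}.
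\end{aligned} \tag{C2}
$$
The second line applies for $k\ge2$, and all $k_l\ge1$. These equations make each order of Eq. (C1) constant. Every $u_{k,x}$ vanishes at $s=0$ and $s=1$, because all derivatives of $\theta$ vanish there.

**Lemma 8.** *For fixed $k\ge1$ and $j\ge0$, the function $\partial_s^ju_{k,x}$ is polynomially bounded. After subtracting its mean, it is a response of size $Z^k\Lambda^j$ at $x$.*

*Proof.* We induct on $k$ and then on $j$. Differentiating Eq. (C2) $j$ times expresses $\mathcal L\partial_s^ju_{k,x}$, up to a constant, as a finite sum of four kinds of terms. We check that each is a source of size $Z^k\Lambda^j$. We use $\Lambda/\gamma\prec Z$ and the fact that each derivative of $\theta$ is $O(\ln Z)$.

1. For $k=1$, the term proportional to $M_x$ is $\prec\Lambda$. It is therefore a source of size $Z$.

2. The term $\partial_s^{j+1}u_{k-1,x}$, minus its mean, is $\prec Z^{k-1}\Lambda^{j+1}$. Applying $\mathcal G$ gives the required size.

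3. Consider $(\partial_s^l\mathcal L)\partial_s^{j-l}u_{k,x}$ with $l\ge1$. Every rate satisfies $|\partial_s^lc|\prec\rho^2$. By localization, only $O(Z^{1+2\kappa})$ moves contribute non-negligibly, for any $\kappa>0$. The term is thus $\prec Z\rho^2\cdot Z^k\Lambda^{j-l}\prec\gamma Z^k\Lambda^j$.

4. Expand derivatives of the products by Leibniz's rule, using $|\partial_s^lc|/c\prec1$, and expand each $u_{k_l}$ into patches. A product is negligible unless all its patches lie within $O(Z^\kappa R)$ of $x$. This leaves $O(Z^{2\kappa})$ choices per factor. Bound all but two gradients by their response sizes. For the remaining two, use
$$
\mathcal G\Big(\sum_{\sigma'}c|\nabla f||\nabla f'|\Big)\le\big(\mathcal G\Gamma(f)\big)^{1/2}\big(\mathcal G\Gamma(f')\big)^{1/2}.
$$
The sizes multiply to at most a constant times $Z^k\Lambda^j$.

All four kinds of terms are localized, as one sees by replacing each response by its local approximation. Lemma 7 now applies. The mean of $\partial_s^ju_{k,x}$ is polynomially bounded as well, as follows by differentiating $\pi(u_{k,x})=0$. ∎

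### From the series to the dynamics

*Truncation.* Fix $\kappa=\eta/10$ and $K=\lceil30/\eta\rceil$, and truncate the series for $u_x$ at order $K$. Lemma 8 gives $u_x\prec Z^{-\eta}$.

On a grid in $s$ of spacing about $Z^{-p}$ that includes both ends, replace $u_x$ by $P_{Z^\kappa R}u_x$. Set this function to zero wherever its modulus exceeds $Z^{\kappa-\eta}$. Both changes are negligible. Interpolate linearly between grid points, and call the result $\tilde u_x$.

For large fixed $p$, the measure $\pi$ changes by a factor at most two between neighboring grid points. Since $\partial_s^2u_x$ is polynomially bounded,
$$
\|\tilde u_x-u_x\|_2+\|\partial_s\tilde u_x-\partial_su_x\|_2\le Z^{C-p}, \tag{C3}
$$
with $C$ independent of $p$.

*The residual.* Let $\tilde{\mathcal R}_x$ be Eq. (C1) evaluated on $\tilde u$. It depends only on a box $D$ of radius about $4Z^\kappa R$. Each move affects $O(Z^{2\kappa})$ terms of $\tilde u$, so $|\nabla\tilde u|\le CZ^{-0.7\eta}$ for every configuration.

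Replacing $\Phi$ by its Taylor polynomial of degree $K$ thus changes $\tilde{\mathcal R}_x$ by $O(Z^{2-0.7\eta K})$. In the resulting polynomial, Eq. (C3) lets us replace $\tilde u$ by $u$ at an $L^2$ cost of at most $Z^{-20}$, provided $p$ is large.

By Eq. (C2), all orders through $T_0^{-K}$ are now constant. By Lemma 8, the finitely many remaining terms are $\prec Z^{1-\eta K}$, up to constants. Hence there are polynomially bounded scalars $a_x(s)$ such that
$$
\|\tilde{\mathcal R}_x-a_x\|_{L^2(\pi)}\le CZ^{-19}. \tag{C4}
$$

*Change of measure.* We need Eq. (C4) for the dressed distribution $\tilde\pi\propto|e^{\tilde u}|^2\pi$. Only $O(Z^{2\kappa})$ terms of $\tilde u$ depend on $D^+$, and each has modulus at most $Z^{\kappa-\eta}$. Given the outside of $D^+$, the density of $\tilde\pi$ relative to $\pi$ is therefore at most two.

Lemma 5 then transfers Eq. (C4) to $\tilde\pi$, with a larger constant. If $D^+$ does not fit in the torus, there are only $O(Z^{2\kappa})$ patches in total, and $\tilde\pi\le2\pi$ directly.

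*Conclusion.* Normalize $e^{\tilde u}\psi_z$ to a unit vector $\chi$, and choose its phase so that $\langle\chi|(i\partial_t-H_z)|\chi\rangle=0$. Then $\|(i\partial_t-H_z)\chi\|$ is the standard deviation of $\sum_x\tilde{\mathcal R}_x$ under $\tilde\pi$, which is at most $CNZ^{-19}$. By Duhamel's formula, $\chi$ stays within $CT_0NZ^{-19}\le CZ^{-11}$ of the exact solution with the same initial value.

Since $\tilde u=0$ at both ends, this solution carries $\psi_{Z^{-6}}$ to $\psi_Z$, up to a phase and that error. Finally, $\pi_z(\emptyset)\ge(1+z^2)^{-N}$ shows that $\psi_{Z^{-6}}$ is within $O(Z^{-3})$ of the empty state. This proves Theorem 3. ∎

## Supplemental Materials D: Constructing the Pulses

Up to a constant, $H_{z(t)}=\alpha\mathcal K+\beta X+\beta'\hat n$, with coefficients bounded uniformly in $z$. Put
$$
A_1=-i\lambda X,\qquad A_2=-i\lambda Y,\qquad A_3=-i\lambda\hat n .
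$$
At $\lambda=\sqrt\tau$, the generator of one step, rescaled to unit time, is
$$
-\tfrac\alpha2[A_1,A_2]+\sqrt\tau\,\beta A_1+\sqrt\tau\,\beta'A_3. \tag{D1}
$$

First regard the $A_j$ as generators of the free nilpotent Lie algebra of step $p$. The time-ordered exponential of Eq. (D1) then lies in a fixed compact subset of the corresponding group.

By the Chow–Rashevskii theorem [25], products of the one-parameter subgroups $e^{tA_j}$, with a bounded number of factors and bounded $t$, cover a neighborhood of the identity. They therefore cover this compact set, after enlarging the bounds. Choose such a product for the given step. At $\lambda=\sqrt\tau$, each factor is an allowed pulse of duration $O(\sqrt\tau)$.

To bound the error, we use commutator scaling as in Ref. [26]. Hold the coefficients in Eq. (D1) fixed and let $\lambda$ vary. Let $V(\lambda)$ be the exact step followed by the inverse of the pulse product. By construction, $V=1+O(\lambda^{p+1})$ at fixed $N$.

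The operator $V$ is the endpoint of a unitary evolution $V_y$ over a bounded interval of $y$. Its generator has the form $h(y)=\lambda h_1(y)+\lambda^2h_2(y)$, where $h_1$ and $h_2$ are sums of bounded finite-range terms. Thus
$$
V^{-1}\partial_\lambda V=\int dy\;V_y^{-1}\,\partial_\lambda h(y)\,V_y .
$$
Expand the conjugation by iterating $\partial_y(V_y^{-1}OV_y)=V_y^{-1}[O,h(y)]V_y$ a total of $p$ times. By locality, each nested commutator has norm $O(N)$ times its powers of $\lambda$. The result is a polynomial in $\lambda$ with coefficients of norm at most $C_pN$, plus a remainder of norm at most $C_pN\lambda^p$.

The coefficients of degree below $p$ vanish, because $V=1+O(\lambda^{p+1})$. Integrating in $\lambda$ gives $\|V(\sqrt\tau)-1\|\le C_pN\tau^{(p+1)/2}$. This proves Lemma 2. ∎
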